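\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Blowup in the nonlocal Gelfand problem]{Finite-time blowup without symmetry
in the three-dimensional nonlocal Gelfand problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B44; 35K58; 35Q92; 92C17}
\keywords{nonlocal parabolic equation; chemotaxis; finite-time blowup}

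\begin{abstract}
We study the Dirichlet problem for
\[
 u_t=\Delta u+\lambda\frac{e^u}{\int_\Omega e^u}
\]
in a bounded, strictly star-shaped domain $\Omega\subset\R^3$.
Finite-time blowup is expected whenever there is no steady state, and it is known
for radial solutions in a disk. We prove that every solution blows up in finite time
if there is no weak steady state, or if
$\lambda\ge6\int_{\partial\Omega}(x\cdot\nu)^{-1}\dd S$.
For each $\lambda>0$, the same holds for all data below an explicit energy level,
and such data are dense. No symmetry is assumed.
The results extend to the fully parabolic Keller--Segel system with a Dirichlet
condition for the signal. The main step is a sublinear bound for the free energy of
a density $f$ on $\R^3$ in terms of $\|\nabla f-f\nabla(-\Delta)^{-1}f\|_{L^1}$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the formation of singularities in the nonlocal Gelfand problem
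\begin{equation}\label{gelfand}
 u_t=\Delta u+\lambda\frac{e^u}{\int_\Omega e^u}\quad\text{in }\Omega,\qquad
 u=0\quad\text{on }\partial\Omega,\qquad u(\cdot,0)=u_0,
\end{equation}
where $\lambda>0$. It is the case $\varepsilon=0$ of the Keller--Segel system~\cite{KS70}
\begin{equation}\label{ks}
\begin{cases}
 \varepsilon\rho_t=\nabla\cdot(\nabla\rho-\rho\nabla u),&x\in\Omega,\ t>0,\\
 u_t=\Delta u+\rho,&x\in\Omega,\ t>0,\\
 \partial_\nu\rho-\rho\,\partial_\nu u=0,\quad u=0,&x\in\partial\Omega,\ t>0,\\
 \int_\Omega\rho=\lambda,&t\ge0.
\end{cases}
\end{equation}
Indeed, $\varepsilon=0$ forces $\rho=\lambda e^u/\int_\Omega e^u$.
We treat all $\varepsilon\ge0$ together and write $(\rho_0,u_0)$ for the initial values.
Throughout, $\Omega\subset\R^3$ is a bounded smooth domain whose outward normal satisfies
\begin{equation}\label{star}
 x\cdot\nu>0\quad\text{on }\partial\Omega,\qquad\text{and we put}\quad
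 L_\Omega:=\int_{\partial\Omega}\frac{\dd S}{x\cdot\nu}.
\end{equation}

Equations of the form \eqref{gelfand} model shear bands in strained metals~\cite{BL97}.
In chemotaxis, \eqref{gelfand} describes cells that adjust instantly to a slowly
diffusing signal~\cite{Wo97}.

\subsection*{The nonlocal problem}
Bebernes and Lacey~\cite{BL97} studied steady states and blowup for a family of
equations containing \eqref{gelfand}. Wolansky~\cite{Wo97,Wo04} analyzed the planar
problem, where the critical value is $\lambda=8\pi$.
In strictly star-shaped domains, the Poho\v{z}aev identity rules out classical steady
states for large $\lambda$, and blowup is then expected~\cite{KS07}.
Kavallaris and Suzuki~\cite{KS07} obtained two results in this direction.
\begin{itemize}
\item In a planar domain, if $\lambda$ lies beyond the range of steady states, then
solutions become unbounded in finite or infinite time.
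\item In a disk, radial solutions with $\lambda>8\pi$ blow up in finite time.
\end{itemize}
The nonlinear part $-\lambda\log\int_\Omega e^u$ of the energy grows only linearly
along rays, so the usual concavity argument is not available.
To our knowledge, the expected finite-time blowup has remained open in three dimensions
for general domains and data.

\subsection*{Energy and dissipation in chemotaxis}
For parabolic-elliptic chemotaxis models in star-shaped domains, moment arguments show
that all solutions of large mass blow up. See Biler~\cite{Bi95} and, for the boundary
conditions in \eqref{ks}, Fuhrmann, Lankeit and Winkler~\cite{FLW22}.
When the signal equation is parabolic, one works instead with
\begin{equation}\label{FD}
\begin{aligned}
 \cF(\rho,u)&:=\int_\Omega\rho\log\frac{|\Omega|\rho}{\lambda}-\int_\Omega\rho u
   +\frac12\int_\Omega|\nabla u|^2,\\
 \cD(\rho,u)&:=\int_\Omega|\Delta u+\rho|^2+\int_\Omega\rho|\nabla(\log\rho-u)|^2 .
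\end{aligned}
\end{equation}
For \eqref{gelfand}, the first functional equals
$\frac12\int_\Omega|\nabla u|^2-\lambda\log\big(|\Omega|^{-1}\int_\Omega e^u\big)$.

Under Neumann conditions, Horstmann and Wang~\cite{HW01} used such an energy to obtain
blowup in finite or infinite time in planar domains.
Winkler~\cite{Wi13} obtained finite-time blowup in balls of dimension $n\ge3$ from an
inequality of the form
\begin{equation}\label{link}
 -\cF\le C(1+\cD)^\theta,\qquad\theta<1.
\end{equation}
Lin and Zhang~\cite{LZ26} recently gave a blowup criterion in terms of the energy of
steady states. Both works concern radial solutions.

\subsection*{Main ideas and results}
We follow Winkler's scheme, but prove \eqref{link} for arbitrary pairs $(\rho,u)$.
Without symmetry, mass may concentrate along curves as well as at points.
A straight filament of line density $8\pi$, with a planar Liouville bubble as its
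cross-section, is stationary however thin it is.
What has to be excluded is an almost stationary filament, or bundle of filaments,
of larger density. We do this at most points and most scales, using a virial identity
in which the coordinate along the filament plays the role of time.

By a \emph{classical solution} on $[0,T)$ we mean a pair that is smooth on
$\overline\Omega\times(0,T)$ and continuous on $\overline\Omega\times[0,T)$,
with $\rho>0$ and $u\in C([0,T);H_0^1(\Omega))$.
For $\varepsilon=0$, standard semilinear theory gives a unique maximal classical
solution for every $u_0\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$.
If its existence time $T$ is finite, then $\|u(t)\|_{L^\infty}$ is unbounded as
$t\nearrow T$. For $\varepsilon>0$, blowup will mean that there is no global classical
solution with the given data.
A \emph{weak steady state} is a function $u\in H_0^1(\Omega)$ with $e^u\in L^1(\Omega)$
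and $-\Delta u=\lambda e^u/\int_\Omega e^u$ in distributions.

\begin{theorem}\label{thm1}
Assume \eqref{star}, and let $\lambda>0$ and $\varepsilon\ge0$.
A classical solution of \eqref{ks} blows up in finite time in each of the following cases:
\begin{enumerate}
\item[(i)] there is no weak steady state for this value of $\lambda$;
\item[(ii)] $\lambda\ge6L_\Omega$;
\item[(iii)] $\cF(\rho_0,u_0)<\lambda^2/(2L_\Omega)-3\lambda$.
\end{enumerate}
Moreover, for every global classical solution there are times $t_k\to\infty$ such that
$u(t_k)$ converges weakly in $H^1_0(\Omega)$ to a weak steady state.
\end{theorem}

In a ball of radius $R$, condition (ii) reads $\lambda\ge24\pi R$.
For smaller $\lambda$, data satisfying (iii) are dense.

\begin{theorem}\label{thm2}
Assume \eqref{star} and let $\lambda>0$. Let $\rho_0,u_0\in C^1(\overline\Omega)$ satisfy
$\rho_0>0$, $\int_\Omega\rho_0=\lambda$ and $u_0|_{\partial\Omega}=0$.
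There are pairs $(\rho_j,u_j)$ with the same properties such that
\[
 (\rho_j,u_j)\to(\rho_0,u_0)\ \text{ in }L^1(\Omega)\times H_0^1(\Omega),
 \qquad \cF(\rho_j,u_j)\to-\infty .
\]
For large $j$, the solution of \eqref{gelfand} starting from $u_j$ blows up in finite
time. So does any classical solution of \eqref{ks} with $\varepsilon>0$ starting from
$(\rho_j,u_j)$.
\end{theorem}

\begin{remark}
The proof uses several tools from other subjects.
The interaction stress is written as a superposition of segments, following Irving and
Kirkwood~\cite{IK50}. Identity \eqref{mono} is a version of the monotonicity formula for
one-dimensional varifolds~\cite{AA76}. The functional \eqref{mor} is modelled on the
interaction Morawetz and bilinear virial identities~\cite{CKSTT,PV09};
see also Serre~\cite{Se18} on positive divergence-free tensors.

The argument is specific to three dimensions, and we make no claim for $n\ge4$.
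We also do not know whether the absence of classical steady states suffices in (i).
\end{remark}

Section~\ref{s2} records two identities. Section~\ref{s3} contains the main inequality.
Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Preliminaries. Energy and Poho\v{z}aev identities}\label{s2}

\begin{lemma}\label{energy}
Along a classical solution, $\frac{\mathrm d}{\mathrm dt}\cF\le-c_\varepsilon\cD$,
where $c_0=1$ and $c_\varepsilon=\min\{1,1/\varepsilon\}$ for $\varepsilon>0$.
Moreover, $u\ge-\|u_0\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Since $\int_\Omega\rho_t=0$, we have
$\frac{\mathrm d}{\mathrm dt}\cF=\int_\Omega\rho_t(\log\rho-u)-\int_\Omega u_t^2$.
If $\varepsilon=0$, then $\log\rho-u$ is constant in space and the first integral
vanishes. Otherwise it equals $-\varepsilon^{-1}\int_\Omega\rho|\nabla(\log\rho-u)|^2$.
The lower bound follows from the maximum principle.
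\end{proof}

Call $(\rho,u)\in C^\infty(\overline\Omega)^2$ \emph{admissible} if $\rho>0$,
$\int_\Omega\rho=\lambda$ and $u|_{\partial\Omega}=0$. For such a pair put
\begin{equation}\label{hg}
 h:=\Delta u+\rho,\qquad g:=\nabla\rho-\rho\nabla u,\qquad\text{so that}\quad
 \|h\|_{L^2}^2\le\cD,\quad\|g\|_{L^1}^2\le\lambda\cD .
\end{equation}

\begin{lemma}
Every admissible pair satisfies
\begin{equation}\label{poh}
 \frac12\int_\Omega|\nabla u|^2
 +\int_{\partial\Omega}(x\cdot\nu)\Big(\rho+\frac12|\partial_\nu u|^2\Big)
 =3\lambda+\int_\Omega g\cdot x+\int_\Omega h\,x\cdot\nabla u .
\end{equation}
Consequently, with $C=C(\Omega,\lambda)$,
\begin{equation}\label{poh2}
 \int_\Omega|\nabla u|^2+\int_{\partial\Omega}\big(\rho+|\partial_\nu u|^2\big)\le C(1+\cD).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
 \int_\Omega g\cdot x=\int_{\partial\Omega}\rho\,x\cdot\nu-3\lambda
 -\int_\Omega(h-\Delta u)\,x\cdot\nabla u .
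\]
Inserting
$\int_\Omega\Delta u\,x\cdot\nabla u=\frac12\int_\Omega|\nabla u|^2
+\frac12\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu u|^2$ gives \eqref{poh}.
Then \eqref{poh2} follows from \eqref{star}, \eqref{hg} and Young's inequality.
\end{proof}

\section{A sublinear inequality for the free energy}\label{s3}

Let $\Gamma(x)=1/(4\pi|x|)$. This section proves the following statement,
which involves no evolution equation.

\begin{proposition}\label{main}
Let $\lambda,R>0$ and $\theta=249/250$. Let $f\in BV(\R^3)\cap L^\infty(\R^3)$ be
nonnegative and supported in $B_R$, with $\int f=\lambda$.
Put $v=\Gamma*f$ and $b=\nabla f-f\nabla v$, and let $\|b\|$ be the total mass of the
measure $|b|$. Then, with $C=C(\lambda,R)$,
\begin{equation}\label{ineq}
 \int fv\le C(1+\|b\|),\qquad
 \frac12\int fv-\int f\log f\le C(1+\|b\|)^\theta .
\end{equation}
\end{proposition}

\subsection{Notation and the stress identity}
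Under mollification of $f$, the fields $\nabla v$ converge uniformly. Hence the
integrals in \eqref{ineq} converge, and the upper limit of the new values of $\|b\|$
is at most the original value. We may therefore assume $f\in C_c^\infty(\R^3)$.

In this section $r$ and $t$ denote radii. We write $f(A)=\int_Af$ and set
\[
 \Lambda:=2+\|b\|,\qquad m(a,r):=\frac{f(B_r(a))}{2r},\qquad
 v_r(a):=\int_{B_r(a)}\Gamma(a-p)f(p)\dd p .
\]
Thus $m$ measures line density. Fubini's theorem gives
\begin{equation}\label{mv}
 \int_0^\infty m(a,t)\frac{\dd t}{t}=2\pi v(a),\qquad
 \int_0^r m(a,t)\frac{\dd t}{t}\le2\pi v_r(a).
\end{equation}

Define a positive measure $V$ on pairs $(p,\tau)\in\R^3\times\mathbb S^2$ by
\[
 \int\varphi\dd V:=\frac1{8\pi}\iint\!\int_0^1
 \varphi\Big(x'+\sigma(x-x'),\frac{x-x'}{|x-x'|}\Big)
 \frac{f(x)f(x')}{|x-x'|}\dd\sigma\dd x\dd x' .
\]
Its $p$-marginal $\kappa$ is absolutely continuous and compactly supported, with total
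mass $\frac12\int fv$. Let $S\in L^1(\R^3;\R^{3\times3})$ be the density of the
$p$-marginal of $(\tau\otimes\tau)V$.
An integral $\int_A\dots\dd V$ is taken over $A\times\mathbb S^2$.

Suppose that $N$ is convex, and that $0\le G\le f$ vanishes outside $N$.
Segments with both ends in $N$ lie in $N$, so for every $\varphi\ge0$
\begin{equation}\label{convex}
 \int_N\varphi(\tau)\dd V\ge\frac1{8\pi}\iint
 \varphi\Big(\frac{x-x'}{|x-x'|}\Big)\frac{G(x)G(x')}{|x-x'|}\dd x\dd x' .
\end{equation}

For a $C^1$ vector field $X$, integration along each segment yields
\[
 \int S:DX=\frac1{8\pi}\iint\frac{(X(x)-X(x'))\cdot(x-x')}{|x-x'|^3}f(x)f(x')\dd x\dd x'
 =-\int f\nabla v\cdot X .
\]
Therefore
\begin{equation}\label{stress}
 \int(S-f\,\mathrm{Id}):DX=\int b\cdot X .
\end{equation}
By mollification, this extends to Lipschitz fields. The choice $X(p)=p$ gives
$\frac12\int fv=3\lambda+\int b\cdot p$, which proves the first estimate in \eqref{ineq}.
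In particular,
\begin{equation}\label{fv}
 \int fv\le C\Lambda .
\end{equation}

\begin{lemma}\label{lmono}
Let $a\in\R^3$, $n_a=(p-a)/|p-a|$ and $X_t=(p-a)/\max\{|p-a|,t\}$. For $t>0$,
\begin{equation}\label{mono}
\begin{aligned}
 &\frac{\kappa(B_t(a))}{t}+\int_{|p-a|>t}\frac{|\tau\times n_a|^2}{|p-a|}\dd V\\
 &\qquad=\frac{3f(B_t(a))}{t}+2\int_{|p-a|>t}\frac{f}{|p-a|}+\int b\cdot X_t .
\end{aligned}
\end{equation}
Each of the quantities $\kappa(B_t(a))/t$ and $\int|\tau\times n_a|^2|p-a|^{-1}\dd V$
is at most $12\pi v(a)+\Lambda$. Moreover,
\begin{equation}\label{m2}
 \int_0^\infty m(a,t)^2\frac{\dd t}{t}\le\pi\big(8\pi v(a)+\Lambda\big).
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{mono} is \eqref{stress} with $X=X_t$. Its right side is at most
$12\pi v(a)+\Lambda$, and both bounds follow.

Next, $\Delta v\,\nabla v=\dv(\nabla v\otimes\nabla v-\frac12|\nabla v|^2\mathrm{Id})$
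and $Dn_a=(\mathrm{Id}-n_a\otimes n_a)/|p-a|$. Hence
\[
 \int\frac{(n_a\cdot\nabla v)^2}{|p-a|}=-\int f\nabla v\cdot n_a=8\pi v(a)+\int b\cdot n_a .
\]
Since $\int_{\partial B_t(a)}n_a\cdot\nabla v=-2t\,m(a,t)$, the Cauchy--Schwarz
inequality gives $\int_{\partial B_t(a)}(n_a\cdot\nabla v)^2\ge m(a,t)^2/\pi$.
This proves \eqref{m2}.
\end{proof}

\subsection{Transverse stress in a thin tube}
We write points as $p=(z,y)\in\R\times\R^2$ and split vectors accordingly, for example
$\tau=(\tau_z,\tau_y)$. The next lemma is the source of the constant $8\pi$.

\begin{lemma}\label{thin}
Let $G\ge0$ be bounded and supported in a cylinder parallel to the $z$-axis, of length
$\ell$ and radius $\delta\ell$. For every $q\in\R^2$, writing $w=x-x'$, we have
\[
 \frac1{8\pi}\iint\frac{|w_y-qw_z|^2}{|w|^3}G(x)G(x')\dd x\dd x'
 \ge(1-C\delta^{1/10})\frac{(\int G)^2}{4\pi\ell},
\]
with an absolute constant $C$.
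\end{lemma}

\begin{proof}
We may assume that $\ell=1$, $\int G=1$, that the cylinder is $[0,1]\times\{|y|\le\delta\}$,
and that $k:=\delta^{-1/5}\ge e^4$.
Let $\mathbf e$ be the unit vector parallel to $(1,q)$.
Then $|w_y-qw_z|\ge|\mathbf e\times w|$.
The kernel $|\mathbf e\times w|^2/(8\pi|w|^3)=\partial_{\mathbf e}^2|w|/(8\pi)$ has Fourier
transform $(\mathbf e\cdot\xi)^2/|\xi|^4\ge0$. So the left side is at least
\[
 (2\pi)^{-3}\int_\Xi\frac{(\mathbf e\cdot\xi)^2}{|\xi|^4}|\widehat G(\xi)|^2\dd\xi,
 \qquad\Xi:=\{|\xi_z|\le k,\ |\xi_y|\le k^2\}.
\]

Let $G_0(z)=\int G(z,y)\dd y$. On $\Xi$ we have
$|\widehat G(\xi)|^2\ge|\widehat G_0(\xi_z)|^2-2\delta k^2$, and $\int_\Xi|\xi|^{-2}\le Ck^2$.
Replacing $\widehat G$ by $\widehat G_0$ thus costs at most $C\delta k^4=C/k$.
For $0<|\xi_z|\le k$, the mixed term integrates to zero, and
\[
 \int_{|\xi_y|\le k^2}\frac{(\mathbf e\cdot\xi)^2}{|\xi|^4}\dd\xi_y
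 \ge\mathbf e_z^2\frac{\pi k^4}{k^4+\xi_z^2}
 +\frac{|\mathbf e_y|^2}{8}\int_{k\le|\xi_y|\le k^2}\frac{\dd\xi_y}{|\xi_y|^2}
 \ge\pi(1-k^{-2}).
\]

Finally, fix a Schwartz probability density $\phi$ on $\R$ with $\widehat\phi$ supported
in $[-1,1]$, and put $\phi_k=k\phi(k\,\cdot)$.
The function $G_0*\phi_k$ has mass at least $1-Ck^{-1/2}$ in $[-k^{-1/2},1+k^{-1/2}]$. Hence
\[
 \int_{-k}^k|\widehat G_0|^2\ge2\pi\|G_0*\phi_k\|_{L^2}^2\ge2\pi(1-Ck^{-1/2}).
\]
The claim follows because $(2\pi)^{-3}\cdot\pi\cdot2\pi=1/(4\pi)$ and $k^{-1/2}=\delta^{1/10}$.
\end{proof}

\subsection{Exceptional points and scales}
From now on $\Lambda$ is large. Put
\[
 Q:=\Lambda^{1/60},\qquad\eta:=Q^{-1/2},\qquad
 \omega(t):=\min\{1,\Lambda t\}\,\mathbf 1_{\{t\le20\}} .
\]
The variation of the terms in \eqref{mono} near the scale $r$ is controlled by
\[
 P(a,r):=\int\omega\Big(\frac{|p-a|}{r}\Big)\frac{|\tau\times n_a|^2}{|p-a|}\dd V
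 +\int\omega\Big(\frac{|p-a|}{r}\Big)\Big(\frac{f}{|p-a|}+|b|\Big)\dd p .
\]
The exceptional set at scale $r$ is
\[
 \cE_r:=\{x: P(x,r)>Q\}\cup\{x: m(x,5r)\ge5\text{ and }v_{5r}(x)<Q^{52}\}.
\]

\begin{lemma}\label{rare}
We have $\displaystyle\int_0^\infty f(\cE_r)\frac{\dd r}{r}\le CQ^{-1}\Lambda\log\Lambda$.
\end{lemma}

\begin{proof}
Since $\int_0^\infty\omega(t)\dd t/t=1+\log(20\Lambda)$, Lemma~\ref{lmono} gives
\[
 \int_0^\infty P(x,r)\frac{\dd r}{r}\le C(v(x)+\Lambda)\log\Lambda .
\]
Chebyshev's inequality and \eqref{fv} then bound the contribution of the first part of $\cE_r$.

For fixed $x$, the radii with $v_{5r}(x)<Q^{52}$ form an interval starting at $0$.
By \eqref{mv}, the integral of $m(x,5r)\dd r/r$ over this interval is at most $2\pi Q^{52}$.
So the second part contributes at most $CQ^{52}\le C\Lambda/Q$.
\end{proof}

Away from the exceptional set, the line density is at most almost critical.

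\begin{lemma}\label{local}
There are absolute constants $C_0$ and $\Lambda_0$ with the following property.
If $\Lambda\ge\Lambda_0$ and
\begin{equation}\label{hyp}
 a\notin\cE_r,\qquad v(a)\le\Lambda,\qquad f(\cE_r\cap B_{4r}(a))\le\eta f(B_r(a)),
\end{equation}
then $m(a,r)\le8\pi(1+C_0\eta)$.
\end{lemma}

The proof occupies the next two subsections, in which all constants are absolute.
Replacing $f$ by $r^2f(a+r\,\cdot)$ preserves $\|b\|$ and the values of $m$, $P$, $v_r$
and $v$ at corresponding points and radii. It changes the total mass, which will not be used.
So we assume \eqref{hyp} with $a=0$ and $r=1$. We may also assume
\begin{equation}\label{heavy}
 f(B_1)\ge16\pi .
\end{equation}
Let $\cG:=B_4\setminus\cE_1$. For $x\in\cG$ we have $B_1\subset B_5(x)$, so $m(x,5)>5$. Thus
\begin{equation}\label{good}
 P(x,1)\le Q\quad\text{and}\quad v_5(x)\ge Q^{52}\qquad\text{for all }x\in\cG .
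\end{equation}

\subsection{Reduction to a single filament}
For an interval $I$ let $Z(I):=I\times\{|y|<2\}$.
Fix $\chi\in C_c^\infty(\{|y|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|y|\le1\}$. Put
\[
 T:=\chi(y)(S-f\,\mathrm{Id}),\qquad\beta:=\chi b-(S-f\,\mathrm{Id})\nabla\chi .
\]
By \eqref{stress}, $\dv T=-\beta$. The number $W$ below is the tension of the filament.

\begin{lemma}\label{geom}
After a rotation, there is $W\in[Q^{51},C\Lambda]$ such that $s:=(Q^3/W)^{1/4}$ satisfies
$\Lambda^{-1/4}\le s\le Q^{-12}$ and the following statements hold.
\begin{enumerate}
\item[(a)] $\int_{B_{10}}(|\tau_y|^2+|y|^2)\dd V+f(B_{10})+\int_{Z((-6,6))}|\beta|\le CQ^3=CWs^4$.
\item[(b)] $\big|\kappa(Z(I))-W|I|\big|\le CWs^4$ for every interval $I\subset(-6,6)$.
\item[(c)] If $x=(z_x,y_x)\in\cG$, then $|y_x|<2s$, and for $1/\Lambda\le t\le s^2$,
\[
 \kappa(B_t(x))\ge tW,\qquad
 \kappa\big(Z((z_x-t,z_x+t))\setminus B_t(x)\big)\le C_1Ws^4 .
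\]
\item[(d)] If $x,x'\in\cG$ and $|z_x-z_{x'}|\le s^3$, then $|y_x-y_{x'}|\le Cs^{7/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in\cG$ and $1/\Lambda\le t\le20$.
On $B_t(x)$ we have $\omega(|p-x|)/|p-x|\ge1/t$. For the fields of Lemma~\ref{lmono}
centered at $x$, we also have $|X_t-X_{20}|\le\omega(|p-x|)$.
Using \eqref{good} and subtracting \eqref{mono} at the radii $t$ and $20$, we obtain
\begin{equation}\label{pinch}
 f(B_t(x))\le Qt,\qquad
 \Big|\frac{\kappa(B_t(x))}{t}-\frac{\kappa(B_{20}(x))}{20}\Big|\le CQ .
\end{equation}

\emph{Proof of} (a). By \eqref{pinch}, $f(B_{1/Q})\le1$ and $f(B_{10})\le10Q$.
In view of \eqref{hyp} and \eqref{heavy}, there is $x_1\in\cG$ with $1/Q\le|x_1|\le1$.
Rotate so that $x_1$ lies on the $z$-axis.
Since $t^3\le C\omega(t)$ for $t\le20$, \eqref{good} gives
\[
 \int_{B_{10}}\big(|\tau\times p|^2+|\tau\times(p-x_1)|^2\big)\dd V\le CQ .
\]
Now $|x_1||\tau_y|=|\tau\times x_1|$ and $|y|\le|p||\tau_y|+|\tau\times p|$.
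This bounds the first term in (a).

Each point of $B_{10}$ has distance between $1/\Lambda$ and $20$ from one of $0$ and $x_1$.
Hence $\int_{B_{10}}|b|\le2Q$. Finally $|\tau\cdot\nabla\chi|\le C|\tau_y||y|$, and the
bound for $\beta$ follows.

\emph{Proof of} (b). The function $\Phi(z):=\int T_{zz}(z,y)\dd y$ satisfies
$\Phi'=-\int\beta_z\dd y$. So there is $W\in\R$ with $|\Phi-W|\le CQ^3$ almost everywhere
on $(-6,6)$. On $Z(I)$ we have $0\le1-\chi\tau_z^2\le|y|^2+|\tau_y|^2$.
By (a), $\kappa(Z(I))$ differs from $\int_I\Phi$ by at most $CQ^3$. This proves (b).

It remains to bound $W$. From \eqref{convex}, \eqref{good}, (a) and (b),
\[
 Q^{52}\le\frac12\int_{\cG\cap B_1}fv_5\le\kappa(B_6)\le12W+CQ^3 .
\]
Also $2W-CQ^3\le\kappa(B_3)\le C\Lambda$, by Lemma~\ref{lmono} and $v(0)\le\Lambda$.
For large $\Lambda$, the stated bounds on $W$ and $s$ follow.

\emph{Proof of} (c). The ball $B_{20}(x)$ contains $Z((-6,6))$, so $\kappa(B_{20}(x))\ge W$.
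Then \eqref{pinch} gives $\kappa(B_s(x))\ge sW/40$. On the other hand, by (a),
\[
 \kappa(B_{10}\cap\{|y|\ge s\})\le CWs^2 .
\]
Since $s$ is small, this forces $|y_x|<2s$.
Consequently $B_1(x)$ contains the cylinder $\{|z-z_x|<1-9s^2,\ |y|<s\}$, and (b) gives
$\kappa(B_1(x))\ge2W(1-Cs^2)$. Using \eqref{pinch} again,
\[
 \kappa(B_t(x))\ge2tW(1-Cs^2)\qquad\text{for }1/\Lambda\le t\le1 .
\]
For $t\le s^2$, the ball $B_t(x)$ lies in $Z((z_x-t,z_x+t))$, whose $\kappa$-measure is
at most $2tW+CWs^4$. This proves (c).

\emph{Proof of} (d). Put $t_0=(C_1+1)s^4$ and $t=|z_x-z_{x'}|+t_0$.
Both radii belong to $[1/\Lambda,s^2]$.
The ball $B_{t_0}(x')$ lies in $Z((z_x-t,z_x+t))$ and has $\kappa$-measure greater than
$C_1Ws^4$. By (c), it meets $B_t(x)$. Thus $|x-x'|\le|z_x-z_{x'}|+2t_0$, and
\[
 |y_x-y_{x'}|^2\le4t_0s^3+4t_0^2\le Cs^7 .\qedhere
\]
\end{proof}

\subsection{A virial estimate along the filament}
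Put
\[
 \ell:=s^3,\qquad d:=s^{5/2},\qquad\psi(y):=(d^2+|y|^2)^{1/2}.
\]
Then $|\nabla\psi|\le1$ and
\begin{equation}\label{hess}
 0\le D^2\psi\le d^{-1}\mathrm{Id}\ \text{ on }\R^2,\qquad
 D^2\psi\ge(1-Cs)d^{-1}\mathrm{Id}\ \text{ on }\{|y|\le2\ell\}.
\end{equation}
For $|\zeta|<3/2$ let $I_\zeta=(\zeta,\zeta+\ell)$. Note that $Z(I_\zeta)\subset B_4$. Define
\[
 M(\zeta):=\ell^{-1}f(Z(I_\zeta)),\qquad M_0(\zeta):=\ell^{-1}f(\cG\cap Z(I_\zeta)).
\]
Let $\mu$, $j$, $\Pi$ and $\bar\beta$ be the averages of $T_{zz}$, $T_{zy}$, $T_{yy}$ and
$\beta$ over $z\in I_\zeta$. They are functions of $(\zeta,y)$, and $\Pi$ is a $2\times2$
matrix. We suppress the argument $\zeta$ and set
\[
 \mathcal I(\zeta):=\iint D^2\psi(y-y'):\big[\Pi(y)\mu(y')-j(y)\otimes j(y')\big]\dd y\dd y' .
\]

\begin{lemma}\label{lower}
For $|\zeta|<3/2$,
\[
 \mathcal I(\zeta)\ge\frac Wd\Big[(1-Cs^{1/20})\frac{M_0(\zeta)^2}{4\pi}-2(1+Cs)M(\zeta)\Big].
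\]
\end{lemma}

\begin{proof}
Insert $T=\chi S-\chi f\,\mathrm{Id}$ into $\mathcal I$.
The term quadratic in $f$ is nonnegative.
By \eqref{hess} and Lemma~\ref{geom}(a),(b), the sum of the two mixed terms is at least
\[
 -\frac{M}{d\ell}\int_{Z(I_\zeta)}(2\tau_z^2+|\tau_y|^2)\dd V\ge-2(1+Cs)\frac{WM}{d}.
\]
After symmetrization, the term quadratic in $S$ becomes
\[
 \mathcal I_0=\frac1{2\ell^2}\iint_{Z(I_\zeta)^2}\chi(y)\chi(y')\,
 \alpha\cdot D^2\psi(y-y')\alpha\,\dd V\dd V',\qquad
 \alpha:=\tau_z'\tau_y-\tau_z\tau_y' .
\]
Its integrand is nonnegative, so we are done if $M_0(\zeta)=0$.

Otherwise choose $x\in\cG\cap Z(I_\zeta)$ and let $N:=I_\zeta\times\{|y-y_x|<\ell\}$.
By Lemma~\ref{geom}(c), $\chi=1$ on $N$ and $\kappa(Z(I_\zeta)\setminus N)\le C_1Ws^4$.
Together with (a) and (b), this gives
\[
 \int_N\tau_z^2\dd V\ge(1-Cs)W\ell .
\]
Put $q=\int_N\tau_z\tau_y\dd V\big/\int_N\tau_z^2\dd V$.
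Restricting $\mathcal I_0$ to $N\times N$ and using \eqref{hess}, we get
\begin{align*}
 \mathcal I_0&\ge\frac{1-Cs}{d\ell^2}
 \Big[\int_N\tau_z^2\dd V\int_N|\tau_y|^2\dd V-\Big|\int_N\tau_z\tau_y\dd V\Big|^2\Big]\\
 &=\frac{1-Cs}{d\ell^2}\int_N\tau_z^2\dd V\int_N|\tau_y-q\tau_z|^2\dd V .
\end{align*}
By Lemma~\ref{geom}(d), the function $G=f\mathbf 1_{\cG\cap Z(I_\zeta)}$ vanishes outside
a subcylinder of $N$ of radius $Cs^{1/2}\ell$. So \eqref{convex} and Lemma~\ref{thin} yield
\[
 \int_N|\tau_y-q\tau_z|^2\dd V\ge(1-Cs^{1/20})\frac{\ell M_0^2}{4\pi}.
\]
Combining these estimates proves the lemma.
\end{proof}

An upper bound for $\mathcal I$ is available after integration in $\zeta$.

\begin{proof}[Proof of Lemma~\ref{local}]
The averages are absolutely continuous in $\zeta$ with values in $L^1(\R^2)$, and they
vanish for $|y|\ge2$. The equation $\dv T=-\beta$ gives, in distributions,
\[
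 \partial_\zeta\mu+\dv_yj=-\bar\beta_z,\qquad\partial_\zeta j+\dv_y\Pi=-\bar\beta_y .
\]
Hence the function
\begin{equation}\label{mor}
 \mathcal M(\zeta):=\iint\nabla\psi(y-y')\cdot j(y)\,\mu(y')\dd y\dd y'
\end{equation}
is absolutely continuous, and
\begin{equation}\label{mor2}
 \mathcal M'=\mathcal I-\iint\nabla\psi(y-y')\cdot
 \big[\bar\beta_y(y)\mu(y')+j(y)\bar\beta_z(y')\big]\dd y\dd y' .
\end{equation}
By Lemma~\ref{geom}(a),(b), we have $\|\mu\|_{L^1}+\|j\|_{L^1}\le CW$ for each $\zeta$, and
\[
 \int_{-3/2}^{3/2}\|\bar\beta\|_{L^1}\dd\zeta\le CWs^4,\qquad
 \int_{-3/2}^{3/2}\|j\|_{L^1}\dd\zeta\le\int_{Z((-2,2))}|\tau_y|\dd V\le CWs^2 .
\]
We can therefore choose $\zeta_1\in(-1-2\eta,-1-\eta)$ and $\zeta_2\in(1,1+\eta)$ with
$|\mathcal M(\zeta_i)|\le CW^2s^2/\eta$.
Integrating \eqref{mor2} over $J=(\zeta_1,\zeta_2)$ gives $\int_J\mathcal I\le CW^2s^2/\eta$.

Since $s\le Q^{-12}$, we have $s^{1/20}\le\eta$ and $dWs^2/\eta=Q^3s^{1/2}/\eta\le\eta$.
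Lemma~\ref{lower} thus implies
\begin{equation}\label{almost}
 \frac{1-C\eta}{4\pi}\int_JM_0^2\le2(1+C\eta)\int_JM+C\eta .
\end{equation}
Put $\gamma=\int_JM_0$. As $\ell\le\eta$, \eqref{hyp} and \eqref{heavy} give
\[
 \gamma\ge f(\cG\cap B_1)\ge(1-\eta)f(B_1)\ge1,\qquad
 \int_JM\le\gamma+\eta f(B_1)\le(1+2\eta)\gamma .
\]
Also $\int_JM_0^2\ge\gamma^2/(2+3\eta)$. So \eqref{almost} yields $\gamma\le16\pi(1+C\eta)$.
Hence $m(0,1)=f(B_1)/2\le8\pi(1+C_0\eta)$.
\end{proof}

\subsection{Summation over scales}
Constants may again depend on $\lambda$ and $R$.
Let $f^*$ be the centered Hardy--Littlewood maximal function of $f$.
We use the classical estimate \cite[Chapter~I, \S5.2]{St70}
\begin{equation}\label{llogl}
 \int_{B_R}f^*\le C\Big(1+\int f\log^+f\Big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{main}]
By \eqref{fv} and $f\log f\ge-1/e$, we may assume that $\Lambda$ is large.
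We may also assume $\int f\log f\le\frac12\int fv$, so that $\int f\log^+f\le C\Lambda$. Define
\[
 \cH_r:=\{a: v(a)\le\Lambda,\ m(a,r)>8\pi(1+C_0\eta)\}.
\]
Choose a maximal $r$-separated set $\{a_i\}$ in $\cH_r\setminus\cE_r$.
The balls $B_r(a_i)$ cover $\cH_r\setminus\cE_r$, and the balls $B_{4r}(a_i)$ have bounded overlap.
By Lemma~\ref{local}, $\eta f(B_r(a_i))<f(\cE_r\cap B_{4r}(a_i))$ for each $i$.
Hence $f(\cH_r)\le C\eta^{-1}f(\cE_r)$, and Lemma~\ref{rare} gives
\begin{equation}\label{Hrare}
 \int_0^\infty f(\cH_r)\frac{\dd r}{r}\le C\eta\Lambda\log\Lambda .
\end{equation}

Put $t_a=(1+f^*(a))^{-1/2}$. We have $m(a,t)\le Ct^2f^*(a)$ and $m(a,t)\le\lambda/(2t)$.
So by \eqref{mv},
\begin{equation}\label{core}
 2\pi v(a)\le C+\int_{t_a}^1m(a,t)\frac{\dd t}{t}.
\end{equation}
If $v(a)>\Lambda$, then \eqref{core}, \eqref{m2} and the Cauchy--Schwarz inequality give
\[
 \tfrac32\pi v(a)\le\big(9\pi^2v(a)\log(1/t_a)\big)^{1/2},\qquad\text{that is,}\quad
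 \tfrac12v(a)\le\log(1+f^*(a)).
\]
If $v(a)\le\Lambda$, we insert
$m(a,t)\le8\pi+C_0\eta\,m(a,t)+m(a,t)\mathbf 1_{\cH_t}(a)$ into \eqref{core}.
In both cases,
\[
 \tfrac12v(a)\le\log(1+f^*(a))+C+C\eta v(a)
 +C\int_0^\infty m(a,t)\mathbf 1_{\cH_t}(a)\frac{\dd t}{t}.
\]
Multiply by $f(a)$ and integrate. For the last term, use the Cauchy--Schwarz inequality
with \eqref{m2}, \eqref{fv} and \eqref{Hrare}. This gives
\[
 \frac12\int fv\le\int f\log(1+f^*)+C\Lambda(\eta\log\Lambda)^{1/2}.
\]
By Jensen's inequality and \eqref{llogl},
\[
 \int_{\{f>0\}}f\log\frac{1+f^*}{f}
 \le\lambda\log\Big(\frac1\lambda\int_{B_R}(1+f^*)\Big)\le C\log\Lambda .
\]
Since $\eta^{1/2}=\Lambda^{-1/240}$, the second estimate in \eqref{ineq} follows.
\end{proof}

\section{Finite-time blowup in star-shaped domains}\label{s4}

We first transfer Proposition~\ref{main} to $\Omega$. For this we use the boundedness of
layer potentials~\cite{FJR78}: if $\sigma$ is smooth on $\partial\Omega$ and
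$H=\Gamma*(\sigma\dd S)$, then the interior trace of $\nabla H$ satisfies
\begin{equation}\label{layer}
 \|\nabla H\|_{L^2(\partial\Omega)}\le C\|\sigma\|_{L^2(\partial\Omega)} .
\end{equation}

\begin{proposition}\label{plink}
Assume \eqref{star}. There is $C=C(\Omega,\lambda)$ such that \eqref{link} holds with
$\theta=249/250$ for all admissible pairs.
\end{proposition}

\begin{proof}
Extend $\rho$ by zero to a function $f$ on $\R^3$, and define $v$ and $b$ as in
Proposition~\ref{main}. Let $w$ solve $-\Delta w=\rho$ in $\Omega$ with
$w|_{\partial\Omega}=0$. Put $\sigma=-\partial_\nu w\ge0$ and $q=u-w$.
Since $\Delta q=h$, elliptic regularity and \eqref{poh2} give
\[
 \|q\|_{H^2(\Omega)}^2\le C\cD,\qquad\|\sigma\|_{L^2(\partial\Omega)}^2\le C(1+\cD).
\]
By Green's formula, $H:=v-w$ equals $\Gamma*(\sigma\dd S)\ge0$ in $\Omega$.
Inside $\Omega$ we have $b=g+\rho\nabla q-\rho\nabla H$, while on $\partial\Omega$ the
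measure $b$ equals $-\rho\nu\dd S$. So \eqref{hg} and \eqref{poh2} imply
\[
 \|b\|\le C(1+\cD)+\int_\Omega\rho|\nabla H|+\int_\Omega\rho|\nabla q| .
\]

The function $|\nabla H|$ is subharmonic in $\Omega$ and continuous on $\overline\Omega$.
It is therefore bounded by the harmonic function $k$ with the same boundary values.
Green's formula and \eqref{layer} yield
\[
 \int_\Omega\rho|\nabla H|\le\int_\Omega\rho k=\int_{\partial\Omega}\sigma|\nabla H|\le C(1+\cD).
\]
Next, extend $|\nabla q|$ to a compactly supported $\varphi\in H^1(\R^3)$ with
$\|\varphi\|_{H^1}\le C\|q\|_{H^2}$.
Since $\int|\nabla v|^2=\int fv$, the first estimate in \eqref{ineq} gives
\[
 \int_\Omega\rho|\nabla q|=\int_{\R^3}\nabla v\cdot\nabla\varphi\le C(1+\|b\|)^{1/2}\cD^{1/2}.
\]
By Young's inequality, $\|b\|\le C(1+\cD)$.

Finally,
$\int_\Omega\rho u-\frac12\int_\Omega|\nabla u|^2\le\frac12\int_\Omega\rho w\le\frac12\int fv$.
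Therefore
\[
 -\cF\le\frac12\int fv-\int f\log f+\lambda\log\frac{\lambda}{|\Omega|}
 \le C(1+\cD)^\theta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose that the solution is global. By Lemma~\ref{energy} and Proposition~\ref{plink},
there are $K,c>0$ such that
\[
 \frac{\mathrm d}{\mathrm dt}(-\cF)\ge c(-\cF)^{1/\theta}\qquad\text{whenever }-\cF\ge K .
\]
As $1/\theta>1$, a global solution can never reach this level.
Hence $\cF$ is bounded below and $\int_0^\infty\cD\dd t<\infty$.
Choose $t_k\to\infty$ with $\cD(t_k)\to0$, and use the index $k$ for values at time $t_k$.

By \eqref{poh2}, $(u_k)$ is bounded in $H^1_0(\Omega)$. We have
$\int_{\partial\Omega}\partial_\nu u_k=\int_\Omega h_k-\lambda\to-\lambda$ and
\[
 \Big(\int_{\partial\Omega}\partial_\nu u_k\Big)^2
 \le L_\Omega\int_{\partial\Omega}(x\cdot\nu)|\partial_\nu u_k|^2 .
\]
So \eqref{poh} implies
\begin{equation}\label{limit}
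 \limsup_{k\to\infty}\frac12\int_\Omega|\nabla u_k|^2\le3\lambda-\frac{\lambda^2}{2L_\Omega}.
\end{equation}
Moreover $\int_\Omega\rho_ku_k=\int_\Omega|\nabla u_k|^2+\int_\Omega h_ku_k$, whence
\begin{equation}\label{Fk}
 \cF(t_k)=\int_\Omega\rho_k\log\frac{|\Omega|\rho_k}{\lambda}
 -\frac12\int_\Omega|\nabla u_k|^2+o(1).
\end{equation}
The first term on the right is nonnegative by Jensen's inequality.
Since $\cF$ is nonincreasing, \eqref{limit} gives
$\cF(\rho_0,u_0)\ge\lambda^2/(2L_\Omega)-3\lambda$. This excludes (iii).

By \eqref{Fk}, $\int_\Omega\rho_k\log\rho_k$ is bounded, so $(\rho_k)$ is equi-integrable.
Put $\phi_k=(\rho_ke^{-u_k})^{1/2}$. The lower bound for $u$ in Lemma~\ref{energy} shows
that $(\phi_k)$ is bounded in $L^2(\Omega)$ and that
\[
 \int_\Omega|\nabla\phi_k|^2\le C\int_\Omega\rho_k|\nabla(\log\rho_k-u_k)|^2\to0 .
\]
Along a subsequence, $\phi_k$ tends almost everywhere to a constant $\phi_\infty$, and
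$u_k\to u_\infty$ weakly in $H_0^1(\Omega)$ and almost everywhere.
By Vitali's theorem, $\rho_k\to\phi_\infty^2e^{u_\infty}$ in $L^1(\Omega)$.
The limit has mass $\lambda$, so $e^{u_\infty}\in L^1(\Omega)$ and
$\phi_\infty^2=\lambda/\int_\Omega e^{u_\infty}$.
Passing to the limit in $-\Delta u_k=\rho_k-h_k$ shows that $u_\infty$ is a weak steady
state. This excludes (i) and proves the last assertion.

Finally $u_\infty\ne0$, so \eqref{limit} and weak lower semicontinuity give
$\lambda<6L_\Omega$. This excludes (ii).
\end{proof}

\section{Density of data with low energy}\label{s5}

\begin{proof}[Proof of Theorem~\ref{thm2}]
After a translation, which plays no role in the construction, we may assume $0\in\Omega$.
Fix $0\le\phi\in C_c^\infty(B_1)$ with $\int\phi=1$. For large $j$ put
\[
 u_j(x):=u_0(x)+j\phi(j^3x),\qquad
 \rho_j(x):=(1-j^{-1/2})\rho_0(x)+\lambda j^{-1/2}j^9\phi(j^3x).
\]
Then $\rho_j>0$ and $\int_\Omega\rho_j=\lambda$. Also
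\[
 \|\rho_j-\rho_0\|_{L^1}\le2\lambda j^{-1/2},\qquad
 \|\nabla(u_j-u_0)\|_{L^2}^2=j^{-1}\|\nabla\phi\|_{L^2}^2 .
\]
Convexity of $\xi\mapsto\xi\log\xi$ gives
$\int_\Omega\rho_j\log\rho_j\le C+Cj^{-1/2}\log j$, whereas
\[
 \int_\Omega\rho_ju_j\ge\lambda j^{1/2}\int\phi^2-\lambda\|u_0\|_{L^\infty}.
\]
Thus $\cF(\rho_j,u_j)\to-\infty$.

By Jensen's inequality, $\lambda e^{u_j}/\int_\Omega e^{u_j}$ minimizes $\cF(\cdot,u_j)$
among densities of mass $\lambda$. So the initial energy for \eqref{gelfand} also tends
to $-\infty$. For large $j$, Theorem~\ref{thm1}(iii) applies to both problems.
\end{proof}

\end{document}
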